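\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Intersecting families of facets of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olarte, Santos, Spreer, and Stump conjectured that if every ridge of a pure flag complex lies in at least two facets, then no intersecting family of facets is larger than the largest vertex star. We prove this in all dimensions, with stars as the only extremal families, when every ridge lies in at least $36$ facets. When every ridge lies in at least $q\geq2$ facets, we show that an intersecting family contains at most a fraction $1/q$ of the facets, and that this bound is attained only if a star attains it. This proves the conjecture for all suspensions. We also prove an analogue for facets of Berge's pairing theorem.
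\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} says that, for $n\geq2d$, a largest intersecting family of $d$-subsets of an $n$-set is obtained by taking all those through one point. A pure simplicial complex is called \emph{pure-EKR} if its facets have the same property. Kalai conjectured that the complex whose facets are the triangulations of a convex polygon is pure-EKR. Olarte, Santos, Spreer, and Stump proposed that only two features of this complex matter. Call a pure complex \emph{$q$-thick} if each of its ridges lies in at least $q$ facets. Their conjecture~\cite[Conjecture~1.2]{OSSS} is that every $2$-thick flag complex is pure-EKR.

They proved this in dimensions at most three~\cite[Theorem~1.7]{OSSS}. In arbitrary dimension it holds for the clique complexes of complete multipartite graphs (see~\cite{HST}). For triangulations of a polygon, an intersecting family is known to contain at most half of the facets~\cite[Section~5.4]{El}, and Leader and Tan~\cite{LT} proved Kalai's bound for families that intersect in chords through a fixed vertex. Chv\'atal's conjecture, in which faces of all dimensions are counted, was recently proved by Chang, Liu, and Liu~\cite{CLL} (see also~\cite{EFF}). As noted in~\cite{OSSS}, it does not immediately give a statement about facets. The difficulty is that a vertex cannot simply be removed from a facet. It must be replaced, and its replacement may create a new intersection.

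Section~\ref{sec:preliminaries} collects the elementary facts about such replacements. In Section~\ref{sec:thickness} we show that the facets of a $2$-thick flag complex can be matched in disjoint pairs, with at most one left over (Theorem~\ref{thm:pairing}). We then prove that an intersecting family in a $q$-thick flag complex has density at most $1/q$, and that equality forces some star to have density $1/q$ (Theorem~\ref{thm:equality}). For $q=2$ these are the analogues of theorems of Berge~\cite{Be} and Mikl\'os~\cite{Mi} on hereditary families. They imply the conjecture for all suspensions (Corollary~\ref{cor:suspension}).

In general all stars can be much smaller than $1/q$. In Section~\ref{sec:large} we obtain a bound in terms of the stars themselves (Theorem~\ref{thm:sparse}) and deduce our main result: \emph{every $36$-thick flag complex is pure-EKR, and its largest intersecting families are stars} (Theorem~\ref{thm:main}). No assumption is made on the dimension, the symmetry, or the sizes of the stars. In particular, the conjectures on polygon dissections and generalised cluster complexes~\cite[Conjectures~1.5 and~1.6]{OSSS} hold in every rank when the Fuss parameter is at least $35$.

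We do not settle the full conjecture. For thickness between $2$ and $35$ we obtain the bounds just described, which give the exact answer only in special cases.

\section{Preliminaries}\label{sec:preliminaries}

Let $\De$ be a finite pure simplicial complex whose facets have $d\geq1$ vertices. A \emph{ridge} is a face with $d-1$ vertices. Two distinct vertices are \emph{adjacent} if they form a face, and $\De$ is \emph{flag} if every set of pairwise adjacent vertices is a face. We write $\si+v$ and $\si-v$ for $\si\cup\{v\}$ and $\si\setminus\{v\}$. A vertex $v$ \emph{completes} a ridge $R$ if $R+v$ is a facet, and the \emph{pencil} $P(R)$ is the set of facets containing $R$.

\emph{Throughout, $\De$ is a $q$-thick flag complex with $N$ facets, where $q\geq2$ is an integer.} Thus every pencil has at least $q$ elements.

Families $\cA$ and $\cB$ of facets are \emph{cross-intersecting} if $F\cap G\neq\emptyset$ for all $F\in\cA$ and $G\in\cB$, and $\cA$ is \emph{intersecting} if this holds with $\cB=\cA$. The \emph{density} of $\cA$ in a non-empty set $X$ of facets is $|\cA\cap X|/|X|$. If $X$ is not mentioned, it is the set of all facets. The \emph{star} $\St(v)$ is the set of facets containing $v$, and $p$ denotes the largest density of a star. So $\De$ is pure-EKR if and only if every intersecting family has density at most $p$.

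\begin{lemma}\label{lem:pencils}
Distinct vertices that complete the same ridge are not adjacent. For a fixed vertex $u$, the pencils $P(F-u)$ with $F\in\St(u)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
If adjacent vertices $u$ and $v$ complete $R$, then $R+u+v$ is a face with $d+1$ vertices, which is impossible. It follows that if $G\in P(F-u)$, then $F-u$ is the set of vertices of $G$ adjacent to $u$. Hence $G$ determines $F$.
\end{proof}

For disjoint faces $\si$ and $\tau$, whose union need not be a face, let $X(\si,\tau)$ be the set of facets that contain $\si$ and are disjoint from $\tau$.

\begin{lemma}\label{lem:conditional}
The set $X(\si,\tau)$ is non-empty. If $v\notin\si\cup\tau$ and both $\si+v$ and $\tau+v$ are faces, then
\[
|X(\si,\tau+v)|\geq(q-1)\,|X(\si+v,\tau)|.
\]
That is, $\St(v)$ has density at most $1/q$ in $X(\si,\tau)$. In particular, $p\leq1/q$.
\end{lemma}
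\begin{proof}
Choose a facet $F\supseteq\si$ with $|F\cap\tau|$ minimal. If $w\in F\cap\tau$, replace $w$ by another vertex completing $F-w$. The new vertex is not adjacent to $w$, so it is not in $\tau$, contradicting minimality. Hence $F\in X(\si,\tau)$.

For the same reason, if $F\in X(\si+v,\tau)$, then all other facets of $P(F-v)$ lie in $X(\si,\tau+v)$. These pencils are disjoint by Lemma~\ref{lem:pencils}.
\end{proof}

Thickness puts no restriction on induced subcomplexes, and it gives no lower bound on $p$.

\begin{example}\label{exa:thick}
Partition the vertices of a graph $H$ into $d$ cliques, and enlarge each clique by $q$ new vertices having no neighbours outside the enlarged clique. The result is a clique-whiskered graph, so its independence complex is pure~\cite[Lemma~3.2]{CN}. A ridge misses one enlarged clique and is completed by each of its new vertices. Thus this complex is $q$-thick, and it contains the independence complex of $H$ as an induced subcomplex. A disjoint union of $k$ copies of it is a $q$-thick flag complex with $p\leq1/(kq)$.
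\end{example}

\section{Bounds in terms of the thickness}\label{sec:thickness}

We begin with the pairing theorem. The proof adapts the alternating path argument for Berge's theorem on hereditary families~\cite{Be}.

\begin{theorem}\label{thm:pairing}
The facets of $\De$, with one exception if $N$ is odd, can be partitioned into pairs of disjoint facets.
\end{theorem}
\begin{proof}
Choose a partition into pairs, with one facet left over if $N$ is odd, that minimises the sum of $|F\cap G|$ over the pairs $\{F,G\}$. Suppose some pair $\{G,F_0\}$ has a common vertex $v$. For each $F\in\St(v)$ choose $F^*\in P(F-v)$ different from $F$. By Lemma~\ref{lem:pencils}, the map $F\mapsto F^*$ is injective and
\begin{equation}\label{equ:flip}
F^*\cap F'=(F\cap F')-v\qquad\text{for }F,F'\in\St(v).
\end{equation}

Let $F_{i+1}$ be the partner of $F_i^*$, for as long as this partner exists and contains $v$. The sequence $F_0,F_0^*,F_1,F_1^*,\ldots$ alternates between two matchings. It could only repeat by returning to $F_0$ from $G$, and $G$ is not of the form $F_i^*$ because $v\in G$. So it ends with a facet $F_k^*$ that is either left over or paired with a facet $G'$ not containing $v$.

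Exchange the places of $F_i$ and $F_i^*$ for $0\leq i\leq k$. By~\eqref{equ:flip}, the intersection of the pair containing $G$ becomes smaller, and $F_i\cap F_{i+1}^*=F_i^*\cap F_{i+1}$ for $i<k$. If $G'$ exists, then $F_k\cap G'\subseteq F_k^*\cap G'$. This contradicts minimality.
\end{proof}

Hence an intersecting family has density at most $1/2$. To treat all $q$, and the case of equality, we use the function
\[
\Psi(a,b)=a+b+q(q-2)ab-1=(q-1)^2ab-(1-a)(1-b),
\]
which is strictly increasing in each variable on $[0,1]^2$. For the clique complex of a complete multipartite graph with parts of size $q$, the inequality $\Psi\leq0$ is the usual eigenvalue bound on the densities of two cross-intersecting families.

Fix families $\cA$ and $\cB$ of facets. For disjoint faces $\si$ and $\tau$, let $a(\si,\tau)$ and $b(\si,\tau)$ be their densities in $X(\si,\tau)$, and put
\[
\psi(\si,\tau)=\Psi\bigl(a(\si,\tau),\,b(\tau,\si)\bigr).
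\]
Every facet in $X(\si,\tau)$ has $d-|\si|$ vertices outside $\si$. So, if $\si$ is not a facet,
\begin{equation}\label{equ:average}
a(\si,\tau)=\sum_v\frac{|X(\si+v,\tau)|}{(d-|\si|)\,|X(\si,\tau)|}\;a(\si+v,\tau),
\end{equation}
where $v$ runs over the vertices outside $\si\cup\tau$ for which $\si+v$ is a face. The coefficients are positive and sum to one.

\begin{lemma}\label{lem:step}
Let $v\notin\si\cup\tau$ be such that $\si+v$ is a face and $a(\si+v,\tau)\geq a(\si,\tau)$. Suppose that $\psi(\si+v,\tau)\leq0$ and, if $\tau+v$ is a face, that $\psi(\si,\tau+v)\leq0$. Then $\psi(\si,\tau)\leq0$.

If moreover $\psi(\si,\tau)=0$ and $a(\si+v,\tau)>a(\si,\tau)$, then:
\begin{enumerate}
\item $\tau+v$ is a face and $\St(v)$ has density $1/q$ in $X(\tau,\si)$,
\item $a(\si+v,\tau)-a(\si,\tau)=b(\tau+v,\si)-b(\tau,\si)$, and
\item if $q\geq3$, then $a(\si+v,\tau)=1$ and $a(\si,\tau+v)=0$.
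\end{enumerate}
\end{lemma}
\begin{proof}
Write $a=a(\si,\tau)$, $b=b(\tau,\si)$, $a_1=a(\si+v,\tau)$, and $b_0=b(\tau,\si+v)$. If $b\leq b_0$, then $\Psi(a,b)\leq\Psi(a_1,b_0)\leq0$, and the first inequality is strict when $a_1>a$. So we may assume $b>b_0$. Then $\tau+v$ is a face, since otherwise $X(\tau,\si+v)=X(\tau,\si)$.

Put $a_0=a(\si,\tau+v)$ and $b_1=b(\tau+v,\si)$. We have $\delta:=a_1-a_0\geq0$ and $\delta':=b_1-b_0>0$. By Lemma~\ref{lem:conditional}, $a\leq a_0+\delta/q$ and $b\leq b_0+\delta'/q$. Expanding both sides shows that
\[
q\,\Psi\Bigl(a_0+\frac{\delta}{q},\,b_0+\frac{\delta'}{q}\Bigr)
=(q-1)\Psi(a_1,b_0)+\Psi(a_0,b_1)-(q-2)\,\delta\,\bigl(1-\delta'+q(q-2)b_0\bigr).
\]
None of the three terms on the right is positive, so $\Psi(a,b)\leq0$.

Suppose $\Psi(a,b)=0$ and $\delta>0$. Then $a=a_0+\delta/q$ and $b=b_0+\delta'/q$, which gives~(1), and all three terms vanish. If $q=2$, then $a_1+b_0=1=a_0+b_1$, so $\delta=\delta'$. If $q\geq3$, the last term gives $b_0=0$ and $b_1=1$, and the other two give $a_1=1$ and $a_0=0$. This proves~(3), and again $\delta=\delta'$. Finally, (2) follows from $a_1-a=(1-1/q)\delta$ and $b_1-b=(1-1/q)\delta'$.
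\end{proof}

\begin{proposition}\label{pro:cross}
If $\cA$ and $\cB$ are cross-intersecting, then $\psi(\si,\tau)\leq0$ for all disjoint faces $\si$ and $\tau$. In particular,
\[
(q-1)^2\,|\cA|\,|\cB|\leq(N-|\cA|)(N-|\cB|).
\]
\end{proposition}
\begin{proof}
We use downward induction on $|\si|+|\tau|$. If $\si$ is a facet, then it is the only element of $X(\si,\tau)$ and is disjoint from every element of $X(\tau,\si)$. So one of the two densities is zero and $\psi(\si,\tau)\leq0$. Otherwise~\eqref{equ:average} provides a vertex $v$ with $a(\si+v,\tau)\geq a(\si,\tau)$, and Lemma~\ref{lem:step} applies.
\end{proof}

\begin{theorem}\label{thm:equality}
Every intersecting family $\cA$ has at most $N/q$ elements. If $|\cA|=N/q$, then some star has $N/q$ elements, and for $q\geq3$ the family $\cA$ is itself a star.
\end{theorem}
\begin{proof}
Take $\cB=\cA$. The bound follows from Proposition~\ref{pro:cross}, as $\Psi(1/q,1/q)=0$.

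Suppose $|\cA|=N/q$, and choose a face $\omega$ of least size with $a(\omega,\emptyset)\neq1/q$. Every facet has this property and the empty face does not. By~\eqref{equ:average}, we may take $\omega=\si+v$ with $v\notin\si$ and $a(\omega,\emptyset)>1/q$. For $T\subseteq\omega$ put
\[
n(T)=|X(T,\omega\setminus T)|\quad\text{and}\quad e(T)=|\cA\cap X(T,\omega\setminus T)|-n(T)/q.
\]
By minimality, $\sum_{S\subseteq T\subseteq\omega}e(T)=0$ for every $S\subsetneq\omega$. M\"obius inversion gives $e(T)=(-1)^{|\omega\setminus T|}e(\omega)$, where $e(\omega)>0$.

In particular $e(\emptyset)+e(\{v\})=0$, so $b(\emptyset,\si)=1/q=a(\si,\emptyset)$ and $\psi(\si,\emptyset)=0$. Apply the second part of Lemma~\ref{lem:step} with $\tau=\emptyset$. Assertion~(2) reads
\[
\frac{e(\omega)}{n(\omega)}=\frac{e(\{v\})}{n(\{v\})},
\]
whence $n(\omega)=n(\{v\})$. On the other hand, $n(T-w)\geq(q-1)n(T)$ for $w\in T$, by Lemma~\ref{lem:conditional}. If $q\geq3$, this forces $\omega=\{v\}$, and assertion~(3) says that $\cA=\St(v)$. If $q=2$, assertion~(1) gives $n(\emptyset)=n(\{v\})=n(\omega)$. Then $n$ is constant, so $v$ lies in half of the facets.
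\end{proof}

\begin{corollary}\label{cor:suspension}
The join of a $q$-thick flag complex with $q$ isolated points is pure-EKR. In particular, the suspension of every $2$-thick flag complex is pure-EKR.
\end{corollary}
\begin{proof}
The join is flag and $q$-thick, and the star of each new vertex has density $1/q$.
\end{proof}

For $q=2$ the extremal families need not be stars: in the boundary of a cross-polytope, any choice of one facet from each antipodal pair is intersecting (see~\cite{OSSS}).

\section{Complexes of large thickness}\label{sec:large}

We now look for bounds in terms of $p$. Throughout this section $q\geq6$, and
\[
m=q-1,\qquad \kappa=\frac{1+\sqrt{2q}}{m},\qquad C=\frac{q+1}{m(1-\kappa)}=\frac{q+1}{q-2-\sqrt{2q}}.
\]
Note that $\kappa<1$, and that $\kappa$ and $C$ decrease as $q$ grows.

As in the spectral approach to intersection theorems (see, e.g.,~\cite{Fr}), we seek a random pair of disjoint facets with small correlation. We obtain it from two random walks that avoid each other, in the spirit of the avoidance couplings of~\cite{AHMWW}. The correlation is estimated by integrating along the semigroup of the walks, a standard device (see, e.g.,~\cite{CEL}).

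\subsection{Random pairs of disjoint facets}\label{sub:coupling}

Let $X$ and $Y$ be non-empty sets of facets and $W$ a set of vertices. We call $(X,Y,W)$ \emph{admissible} if:
\begin{enumerate}
\item $F\cap G\subseteq W$ for all $F\in X$ and $G\in Y$, and
\item $P(F-w)\subseteq X$ for all $F\in X$ and $w\in F\cap W$, and likewise for $Y$.
\end{enumerate}
Let $p_X$ and $p_Y$ be the largest densities of a star $\St(w)$, with $w\in W$, in $X$ and in $Y$ respectively. Both are zero if $W$ is empty.

\begin{example}\label{exa:admissible}
We use two admissible triples. In the first, $X=Y$ is the set of all facets and $W$ is the set of all vertices, so $p_X=p_Y=p$.

In the second, $X=\St(u)$ for a vertex $u$, the set $Y$ is the complement of $X$, and $W$ is the set of vertices adjacent to $u$. Condition~(2) holds for $Y$ because $u$ and $w\in W$ cannot complete the same ridge. If $p_u$ is the density of $\St(u)$, then $p_Y\leq p/(1-p_u)$, and $p_X\leq1/q$ by Lemma~\ref{lem:conditional}.
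\end{example}

Fix an admissible triple. We set up notation for $X$ and use the same for $Y$. Means $\E$, inner products, and norms of real functions on $X$ refer to the uniform probability measure. A ridge $R$ is \emph{active} for $X$ if $P(R)\subseteq X$, and we put $m_R=|P(R)|-1\geq m$. For distinct vertices $v$ and $u$ define
\[
A_{vu}f(F)=\frac{f(F-v+u)-f(F)}{m_{F-v}}
\]
if $v\in F$ and $F-v$ is an active ridge completed by $u$, and $A_{vu}f(F)=0$ otherwise. Put
\[
A_u=\sum_vA_{vu},\qquad B_v=-\sum_uA_{vu},\qquad L=\sum_vB_v,\qquad \cE(f)=\langle f,Lf\rangle.
\]
Then $-L$ generates the continuous-time walk on $X$ in which each $v\in F$ with $F-v$ active is replaced, at rate one, by a uniformly chosen other vertex completing $F-v$. The rates are symmetric, so $L$ is self-adjoint and the uniform measure is stationary. With $f_t=e^{-tL}f$ we have $\frac{d}{dt}\|f_t\|^2=-2\cE(f_t)$, and so
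\begin{equation}\label{equ:energy}
\int_0^\infty\cE(f_t)\,dt\leq\tfrac12\|f\|^2.
\end{equation}
Reversing a replacement shows that
\begin{equation}\label{equ:means}
\E A_{vu}f=-\E A_{uv}f,\qquad\text{and hence}\qquad \E A_uf=\E B_uf=:c_u(f).
\end{equation}

\begin{lemma}\label{lem:norms}
For every function $f$ on $X$,
\[
\sum_u\|B_uf\|^2\leq\frac qm\,\cE(f)
\quad\text{and}\quad
\sum_u\|A_uf\|^2=\sum_{u,v}\|A_{vu}f\|^2\leq\frac2m\,\cE(f).
\]
\end{lemma}
\begin{proof}
For an active ridge $R$, let $\bar f(R)$ be the mean of $f$ on $P(R)$, and let $V_R$ be the sum of $(f(F)-\bar f(R))^2/|X|$ over $F\in P(R)$. If $v$ completes $R$, then
\begin{equation}\label{equ:B}
B_vf(R+v)=\frac{m_R+1}{m_R}\bigl(f(R+v)-\bar f(R)\bigr).
\end{equation}
Summing over the active ridges gives
\[
\cE(f)=\sum_R\frac{m_R+1}{m_R}V_R,\qquad
\sum_u\|B_uf\|^2=\sum_R\frac{(m_R+1)^2}{m_R^2}V_R,
\]
and $\sum_{u,v}\|A_{vu}f\|^2=\sum_R2(m_R+1)V_R/m_R^2$. Both inequalities follow. For fixed $u$ the functions $A_{vu}f$ have disjoint supports by Lemma~\ref{lem:pencils}, which gives the equality.
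\end{proof}

For functions $f$ on $X$ and $g$ on $Y$, write $f\otimes g$ for the function $(F,G)\mapsto f(F)g(G)$, and put
\[
\Gamma(f,g)=\sum_u\bigl(A_uf\otimes B_ug+B_uf\otimes A_ug\bigr)+\sum_{u,v}A_{vu}f\otimes A_{uv}g.
\]
If $K$ is a measure on $X\times Y$, then $K(h)$ denotes the integral of $h$. The uniform probability measure on $X\times Y$ is denoted by $J$.

\begin{proposition}\label{pro:coupling}
There is a probability measure $K$ on $X\times Y$ with uniform marginals, supported on pairs of disjoint facets, such that for all $f$ and $g$,
\begin{equation}\label{equ:identity}
\E f\,\E g-K(f\otimes g)=\int_0^\infty K\bigl(\Gamma(f_t,g_t)\bigr)\,dt.
\end{equation}
\end{proposition}
\begin{proof}
Let $(F,G)\in X\times Y$. Call distinct vertices $v\in F$ and $u\in G$ \emph{linked} if $F-v$ is active for $X$, $G-u$ is active for $Y$, and either $u$ completes $F-v$ or $v$ completes $G-u$. Linked vertices are not adjacent, so neither lies in $F\cap G$. If $F-v$ is active and is completed by a vertex $u\in G$ other than $v$, then $u\in W$ by admissibility. So $G-u$ is active, and $v$ and $u$ are linked. The same holds with the roles of $F$ and $G$ exchanged.

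No vertex is linked twice. Indeed, suppose $v\in F$ is linked to distinct vertices $u_1,u_2\in G$. As $v$ is adjacent to neither of them, it completes neither $G-u_1$ nor $G-u_2$. So the adjacent vertices $u_1$ and $u_2$ both complete $F-v$, contradicting Lemma~\ref{lem:pencils}.

We define a continuous-time Markov chain on $X\times Y$. Unlinked vertices of $F$ and of $G$ are replaced one at a time, at the rates of the two walks. For a linked pair $(v,u)$, consider all pairs $(v',u')$ such that $v'\neq v$ completes $F-v$ and $u'\neq u$ completes $G-u$. Put $F'=F-v+v'$, $G'=G-u+u'$, and $r=1/(m_{F-v}\,m_{G-u})$.
\begin{enumerate}
\item If $v'=u$ or $u'=v$, the pair contributes rate $r$ to the move to $(F',G')$.
\item Otherwise it contributes rate $r$ to each of the moves to $(F',G)$ and $(F,G')$.
\end{enumerate}
The total rate at which $F$ becomes $F'$ is $1/m_{F-v}$, and similarly for $G$. So each coordinate performs its own walk.

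No move creates a common vertex. In a move of one coordinate, a new common vertex would be linked to the vertex it replaces, and we have excluded such moves. In a move of type~(1) with, say, $v'=u$, we have $u\notin G'$, while $u'\notin F'$ because $u'$ is not adjacent to $u\in F'$. Moreover, a common vertex lies in $W$ and is unlinked, so it is replaced at a positive rate. Hence the chain is eventually absorbed in the set of disjoint pairs.

Start the chain from $J$ and let $K$ be its limiting distribution. Then $K$ is stationary, has uniform marginals, and is supported on disjoint pairs.

Let $\mathcal G$ be the generator of the chain. Applying rule~(2) to all pairs $(v',u')$ would give two independent walks. Each pair of type~(1) therefore adds
\[
r\,\bigl(f(F')-f(F)\bigr)\bigl(g(G')-g(G)\bigr)
\]
to the value at $(F,G)$ of the independent generator applied to $f\otimes g$. The pairs with $v'=u$ contribute $-A_{vu}f(F)B_ug(G)$ in total, and those with $u'=v$ contribute $-B_vf(F)A_{uv}g(G)$. A pair with both properties has been counted twice, and its term is $A_{vu}f(F)A_{uv}g(G)$. Summing over the linked pairs, we get
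\[
\mathcal G(f\otimes g)=-Lf\otimes g-f\otimes Lg-\Gamma(f,g).
\]
Since $K$ is stationary, it follows that $\frac{d}{dt}K(f_t\otimes g_t)=K(\Gamma(f_t,g_t))$. The limits $f_\infty$ and $g_\infty$ are constant along the walks, so $K(f_\infty\otimes g_\infty)=J(f_\infty\otimes g_\infty)=\E f\,\E g$. Integrating over $t$ gives~\eqref{equ:identity}.
\end{proof}

Let $\rho$ be the least number such that $|(K-J)(f\otimes g)|\leq\rho\|f\|\|g\|$ for all $f$ and $g$. The measure $K$ occurs on both sides of~\eqref{equ:identity}, which lets us bound $\rho$ in terms of itself.

\begin{theorem}\label{thm:sparse}
We have $\rho\leq C\sqrt{p_Xp_Y}$. Consequently, if cross-intersecting families have densities $a$ in $X$ and $b$ in $Y$, then
\[
ab\leq C^2p_Xp_Y\,(1-a)(1-b).
\]
\end{theorem}
\begin{proof}
Apply the definition of $\rho$ to each term of $\Gamma$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:norms},
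\begin{equation}\label{equ:error}
\bigl|(K-J)(\Gamma(f,g))\bigr|\leq\rho\Bigl(\frac{2\sqrt{2q}}{m}+\frac2m\Bigr)\sqrt{\cE(f)\cE(g)}=2\kappa\rho\sqrt{\cE(f)\cE(g)}.
\end{equation}
A term of $\Gamma$ vanishes unless each of its indices lies both in a facet of $X$ and in a facet of $Y$, and hence in $W$. So by~\eqref{equ:means},
\begin{equation}\label{equ:main-term}
J(\Gamma(f,g))=2\sum_{u\in W}c_u(f)c_u(g)-\sum_{u,v\in W}\E A_{vu}f\;\E A_{vu}g.
\end{equation}
The functions $B_vf$ and $A_{vu}f$ are supported on $\St(v)$. For $v\in W$ this gives $|c_v(f)|\leq\sqrt{p_X}\,\|B_vf\|$ and $|\E A_{vu}f|\leq\sqrt{p_X}\,\|A_{vu}f\|$, and similarly for $g$. Using Lemma~\ref{lem:norms} again,
\[
\bigl|J(\Gamma(f,g))\bigr|\leq\frac{2(q+1)}{m}\sqrt{p_Xp_Y}\,\sqrt{\cE(f)\cE(g)}.
\]
Insert both estimates in~\eqref{equ:identity}. By~\eqref{equ:energy}, the integral of $\sqrt{\cE(f_t)\cE(g_t)}$ is at most $\frac12\|f\|\|g\|$. Thus
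\[
\rho\leq\frac{q+1}{m}\sqrt{p_Xp_Y}+\kappa\rho,
\]
which is the first claim.

If $f$ and $g$ are the indicator functions of cross-intersecting families, then $K(f\otimes g)=0$. As $K$ has uniform marginals,
\[
ab=\bigl|(K-J)\bigl((f-a)\otimes(g-b)\bigr)\bigr|\leq\rho\sqrt{a(1-a)\,b(1-b)}.
\]
Squaring gives the second claim.
\end{proof}

The first triple of Example~\ref{exa:admissible} now gives the conjectured bound up to a factor that tends to one as $q$ grows.

\begin{corollary}\label{cor:constant}
For $q\geq6$, every intersecting family has density at most $Cp$.
\end{corollary}

\subsection{Stars are largest}\label{sub:stars}

To remove the factor $C$, we show that a large intersecting family fills a fixed proportion of some star, and then apply Theorem~\ref{thm:sparse} to that star and its complement. For $q\geq36$ we have $\kappa<0.272$ and $C<1.46$, so that
\begin{equation}\label{equ:numbers}
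\kappa C<\frac25,\qquad \frac{4q}{3m}\Bigl(\frac14+\frac1{\sqrt q}\Bigr)\leq\frac47,\qquad \frac{16\,C^2}{q}<0.95.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $q\geq36$, and let $\cA$ be an intersecting family of density $\alpha\geq p$. Then $\cA$ has density greater than $1/16$ in some star.
\end{lemma}
\begin{proof}
Suppose not. We use the first triple of Example~\ref{exa:admissible}, for which every ridge is active. Let $f$ be the indicator function of $\cA$, so that $0\leq f_t\leq1$ and $\E f_t=\alpha$. For $g=f$ the second sum in~\eqref{equ:main-term} is a sum of squares. Hence~\eqref{equ:identity}, \eqref{equ:error}, and~\eqref{equ:energy}, together with $\rho\leq Cp\leq C\alpha$, give
\begin{equation}\label{equ:level-one}
\alpha^2\leq2\int_0^\infty\sum_uc_u(f_t)^2\,dt+\kappa C\alpha^2.
\end{equation}

Let $x_u$ be the indicator function of $\St(u)$ and $y_u(t)=\E[x_uf_t]$. By assumption $y_u(0)\leq p/16\leq\alpha/16$. The walk leaves $\St(u)$ at rate one. By Lemma~\ref{lem:pencils}, it enters $\St(u)$ from any other facet at rate at most $1/m$. So $y_u'(t)\leq-y_u(t)+\alpha/m$, and therefore $y_u(t)\leq\alpha/16$ for all $t$.

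Fix $t$ and $u$. For $F\in\St(u)$, let $h(F)$ be the mean of $f_t$ on $P(F-u)$, and let $\lambda(F)=1+1/m_{F-u}\leq q/m$. These pencils are disjoint and have at least $q$ elements, so $\E[x_uh]\leq\alpha/q$. By~\eqref{equ:B} we have $c_u(f_t)=\E[x_u\lambda(f_t-h)]$, and the Cauchy--Schwarz inequality yields
\[
c_u(f_t)^2\leq\E\Bigl[x_u\lambda\,(f_t-h)\bigl(\sqrt{f_t}-\sqrt h\bigr)\Bigr]\cdot\E\Bigl[x_u\lambda\bigl(\sqrt{f_t}+\sqrt h\bigr)\Bigr].
\]
As $\E x_u\leq p\leq\alpha$, the second factor is at most
\[
\frac qm\sqrt\alpha\,\Bigl(\sqrt{\alpha/16}+\sqrt{\alpha/q}\Bigr)=\frac qm\Bigl(\frac14+\frac1{\sqrt q}\Bigr)\alpha.
\]
The first factor is non-negative. Sum it over $u$ and group the terms by ridges. On each pencil $h$ and $\lambda$ are constant and $f_t-h$ sums to zero, so the total is
\[
\bigl\langle Lf_t,\sqrt{f_t}\bigr\rangle=-\frac23\,\frac{d}{dt}\,\E\bigl[f_t^{3/2}\bigr].
\]
Its integral over $t$ is at most $2\alpha/3$. Now~\eqref{equ:level-one} and~\eqref{equ:numbers} give $\alpha^2\leq(\frac47+\frac25)\alpha^2$, a contradiction.
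\end{proof}

\begin{theorem}\label{thm:main}
Let $\De$ be a pure flag complex in which every ridge lies in at least $36$ facets. Then $\De$ is pure-EKR, and every largest intersecting family of facets is the star of a vertex.
\end{theorem}
\begin{proof}
Let $\cA$ be an intersecting family of density $\alpha\geq p$. It suffices to show that $\cA$ is a star. By Lemma~\ref{lem:dense}, it has density $a>1/16$ in some star $\St(u)$. Let $b$ be its density in the complement of $\St(u)$. Theorem~\ref{thm:sparse}, applied to the second triple of Example~\ref{exa:admissible}, together with~\eqref{equ:numbers} gives
\[
(1-p_u)\,b\leq\frac{C^2}{qa}\,p\,(1-a)\leq0.95\,p\,(1-a).
\]
Therefore
\[
p\leq\alpha=p_ua+(1-p_u)b\leq pa+0.95\,p\,(1-a).
\]
This forces $a=1$, and then $b=0$. So $\cA=\St(u)$.
\end{proof}

For a finite root system $\Phi$ and a positive integer $k$, the generalised cluster complex $\De^k(\Phi)$ of Fomin and Reading is a pure flag complex in which every ridge lies in exactly $k+1$ facets~\cite{FR}. In type $A_{n-1}$ its facets are the dissections of a convex $(kn+2)$-gon into $(k+2)$-gons.

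\begin{corollary}\label{cor:cluster}
For $k\geq35$ and every finite root system $\Phi$, the largest intersecting families of facets of $\De^k(\Phi)$ are stars. In particular, for $n\geq2$, every largest family of $(k+2)$-angulations of a convex $(kn+2)$-gon in which any two share a diagonal consists of all those containing one fixed diagonal.
\end{corollary}

We have not optimised the constant $36$. By the example of the cross-polytope, it cannot be lowered to $2$ in the uniqueness statement, while Theorem~\ref{thm:equality} shows that $3$ suffices when $p=1/q$. Does Theorem~\ref{thm:main} hold for all $3$-thick flag complexes?

\end{document}
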